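\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of the classification of pseudo-Riemannian tori\\ with an integral quadratic in momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Matveev's description of the smooth metrics on the two-torus whose geodesic flows have an integral quadratic in momenta. The proof covers all signatures and needs no normal form at the points where the eigenvalues of the integral collide. We also add to the list a flat case that the original statement omits.
\end{abstract}

\section{Introduction}
\subsection{Basic notions and the problem}

Let $g$ be a metric of arbitrary signature on the torus $T^2$, and let $H=\frac12 g^{ij}p_ip_j$ be the Hamiltonian of its geodesic flow. A \emph{quadratic integral} is a function $F=F^{ij}p_ip_j$ on $T^*T^2$ with $\{H,F\}=0$. A \emph{linear integral} is a function $K=K^ip_i$ with $\{H,K\}=0$; equivalently, $(K^i)$ is a Killing vector field. Metrics and integrals are assumed to be $C^\infty$. We put $\varepsilon=1$ if $g$ is definite and $\varepsilon=-1$ otherwise.

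To a quadratic integral we attach the operator $A^i_j=F^{ik}g_{kj}$ and the smooth functions
$$\tau=\tfrac12\operatorname{trace}A,\qquad D=\tau^2-\det A .$$
The eigenvalues of $A$ are $\tau\pm\sqrt D$. By a \emph{constant eigenvalue} on a set we mean a real number that is an eigenvalue of $A$ at every point of this set.

\medskip
{\bf Problem.} {\it Describe all pairs $(g,F)$ on $T^2$.}
\medskip

For definite metrics the answer goes back to Kolokoltsov \cite{Kol}, Kiyohara \cite{Kio}, and Babenko and Nekhoroshev \cite{BN}. For indefinite metrics, $A$ may locally have non-real eigenvalues or be a Jordan block \cite{BMP}, and its type may vary from point to point. This case is the main result of Matveev's paper \cite{M}. Our aim is to prove it more simply.

\subsection{Model examples and the classification}

{\bf Model Example 1 (globally Liouville pairs).} Let $G$ be a lattice of translations of the plane $\R^2(u,v)$. Take nonconstant $G$-invariant functions $U(u)$ and $V(v)$ with $U(u)\neq V(v)$ for all $u,v$. Then
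\begin{equation}\label{liou}
g=(U-V)(du^2+\varepsilon\,dv^2),\qquad F=\pm\,\frac{Up_v^2+\varepsilon Vp_u^2}{U-V}
\end{equation}
are a metric and a quadratic integral on $\R^2/G$.

\medskip\noindent
{\bf Model Example 2 (flat pairs with non-real eigenvalues).} On the quotient of $\R^2(x,y)$ by a lattice, take $g=dx\,dy$ and $F=\alpha H+\beta(p_x^2-p_y^2)$, with constants $\alpha$ and $\beta\ne0$.

\begin{Th}\label{main}
Let $F$ be a quadratic integral of a metric $g$ on $T^2$. Then exactly one of the following holds:
\begin{itemize}
\item[\rm(I)] $F=\alpha H\pm K^2$, where $\alpha\in\R$ and $K$ is a linear integral on $T^2$, possibly zero;
\item[\rm(II)] a diffeomorphism takes $(g,F)$ to a pair from Model Example 1;
\item[\rm(III)] a diffeomorphism takes $(g,F)$ to a pair from Model Example 2.
\end{itemize}
\end{Th}

\begin{Rem}
Theorem 2 of \cite{M} (we refer to the arXiv version throughout) states that (II) holds whenever (I) fails. The pairs of Model Example 2 are exceptions: their eigenvalues are not real, while those in (I) and (II) are. They are lost in \cite[\S4.2]{M}, where a component of $\{D<0\}$ is tacitly assumed to have nonempty boundary. Theorem \ref{main} gives the statement of \cite{M} for all other pairs, in particular whenever $g$ is definite or is not flat.
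\end{Rem}

\subsection{Relation to earlier proofs}

For smooth indefinite metrics, the only earlier proof we know is that of \cite{M}. Bolsinov, Konyaev and Matveev remark in \cite[\S2]{BKM} that most results of \cite{M} can be recovered from their theorem on Nijenhuis operators on closed surfaces. That theorem is proved in the real analytic category and rests on a classification of singular points. The analytic singularities of the pairs $(g,F)$ themselves were recently classified in \cite{AB}. We use none of these results.

Several ingredients of our proof are not new. The local computation of Section \ref{local} is classical, see \cite{BMP,M}, and the holomorphic argument for definite metrics is due to Kolokoltsov \cite{Kol}. From \cite{M} we take the use of the maximum principle in Lemma \ref{complex} (see \cite{BM} for all dimensions), the divergent integral and the passage to the boundary in Lemma \ref{components}, and the idea of treating the zeros of $F$ by geodesics and an index count in Lemma \ref{square}. The closed form used in Lemma \ref{square} is a standard tool for surfaces with a Killing field, see e.g.\ \cite{Mou}.

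The main simplification concerns the set $\{D=0\}$, which may have interior points or be a Cantor set of circles. In \cite[\S\S3.2.3, 4.3]{M} it is studied through Jordan-block normal forms and three further propositions with several cases. In Lemma \ref{collide} we look only at one level of $\tau$ in this set, chosen by Sard's theorem, and at the maximum of one function on it. This function is an invariant substitute for the linear growth of the conformal factor used in \cite{M}.

The second simplification concerns double covers. In \cite{M} both (I) and (II) are first obtained on covers. The descent occupies \S\S5.1, 5.2 and 5.4 there, and uses Carri\`ere's completeness theorem and the periodicity of Killing flows. Here an auxiliary flat Riemannian metric gives (II) on the torus itself, and the descent in (I) takes a few lines.

\section{Local theory}\label{local}
\subsection{Null coordinates and the equations for the integral}

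Theorem \ref{main} for $-g$ implies it for $g$ (replace $U,V$ by $-U,-V$), so we assume that $g$ is indefinite or positive definite. Near every point there are then \emph{null coordinates} $x,y$, in which
$$g=2f\,dx\,dy,\qquad f>0,\qquad H=p_xp_y/f .$$
For $\varepsilon=-1$ they are real first integrals of the two null line fields. For $\varepsilon=1$ we take $x=z$ and $y=\bar z$, where $z$ is an isothermal coordinate. In both cases we can write
\begin{equation}\label{F}
F=ap_x^2+cp_y^2+2\tau H,\qquad A=\begin{pmatrix}\tau& fa\\ fc&\tau\end{pmatrix},\qquad D=f^2ac,
\end{equation}
with $c=\bar a$ if $\varepsilon=1$. The derivative of $F$ along the geodesic flow equals
$$\frac{a_yp_x^3+c_xp_y^3}{f}+\frac{p_xp_y}{f^2}\Big((fa_x+2f_xa+2\tau_y)\,p_x+(fc_y+2f_yc+2\tau_x)\,p_y\Big).$$
Hence $a=a(x)$ and $c=c(y)$ (for $\varepsilon=1$ this means that $a$ is holomorphic), and
\begin{equation}\label{sys}
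fa'+2f_xa=-2\tau_y,\qquad fc'+2f_yc=-2\tau_x .
\end{equation}

\subsection{Where the eigenvalues differ, there is a canonical flat metric}

Suppose $D\neq0$ at a point. For $\varepsilon=-1$, the null coordinates $\int dx/\sqrt{|a|}$ and $\int dy/\sqrt{|c|}$ make $|a|=|c|=1$. For $\varepsilon=1$, the coordinate $\int dz/\sqrt a$ makes $a=c=1$. We call such null coordinates \emph{normalised}, and define real coordinates $u,v$ by
$$(x,y)=(u+v,\,u-v)\ \text{ if }\varepsilon=-1,\qquad (x,y)=(u+iv,\,u-iv)\ \text{ if }\varepsilon=1 .$$
Normalised coordinates are unique up to translation, interchange, and a simultaneous change of sign. So $(u,v)$ are unique up to $(u,v)\mapsto(\pm u+u_0,\pm v+v_0)$. Therefore
$$g_0=du^2+dv^2$$
is a well-defined flat Riemannian metric on $\{D\ne0\}$, and the direction of $\partial_u$ is a parallel line field for it. For $\varepsilon=-1$, in arbitrary null coordinates,
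\begin{equation}\label{g0}
g_0=\frac12\left(\frac{dx^2}{|a|}+\frac{dy^2}{|c|}\right).
\end{equation}

\begin{Lemma}\label{normal}
In normalised coordinates the following holds.
\begin{itemize}
\item[\rm(a)] If $D<0$, then $D=-f^2$, and $f$ and $\pm\tau$ are conjugate harmonic functions of $x,y$.
\item[\rm(b)] If $D>0$, so that $a=c=\sigma\in\{\pm1\}$, then $U=\sqrt D-\sigma\tau$ depends only on $u$, $V=-\sqrt D-\sigma\tau$ depends only on $v$, and \eqref{liou} holds. The eigenvalues of $A$ are $-\sigma U$ and $-\sigma V$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Here $\varepsilon=-1$ and $a=-c=\pm1$, so \eqref{sys} is the Cauchy--Riemann system.

(b) Here $f=\sqrt D$, and \eqref{sys} reads $f_x=-\sigma\tau_y$, $f_y=-\sigma\tau_x$. Hence $(\partial_x-\partial_y)U=0$ and $(\partial_x+\partial_y)V=0$, that is, $U_v=V_u=0$. Since $U-V=2f$ and $dx\,dy=du^2+\varepsilon\,dv^2$, the metric is as in \eqref{liou}. Finally,
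\[
F=\frac\sigma2\,(p_u^2-\varepsilon p_v^2)+\frac{\tau}{2f}\,(p_u^2+\varepsilon p_v^2)=-\varepsilon\sigma\,\frac{Up_v^2+\varepsilon Vp_u^2}{U-V}.\qedhere
\]
\end{proof}

\begin{Rem}\label{global}
By the Killing--Hopf theorem, a connected orientable surface with a complete flat Riemannian metric is $\R^2/G$, where $G$ is a discrete group of translations. Suppose $g_0$ is complete on a component $W$ of $\{D\neq0\}$. Then $W=\R^2/G$, and we may direct the first axis along the parallel line field of $\partial_u$. The Cartesian coordinates then serve as $(u,v)$ near every point, so Lemma \ref{normal} holds on the whole plane. In case (b) the functions $U,V$ are $G$-invariant, because $D$ and $\tau$ are.
\end{Rem}

\section{Global theory and the proof of Theorem \ref{main}}
\subsection{Plan}

We distinguish three cases by the sign of $\min D$. A negative minimum leads to (III), see \S\ref{s:complex}. A positive minimum gives \eqref{liou} on the whole torus, see \S\ref{s:components}. If the minimum is zero, we find a constant eigenvalue, first on each component of $\{D>0\}$ (\S\ref{s:components}) and then on $T^2$ (\S\ref{s:collide}). A constant eigenvalue on $T^2$ leads to (I), see \S\ref{s:square}.

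\subsection{Non-real eigenvalues occur only in Model Example 2}\label{s:complex}

\begin{Lemma}\label{complex}
If $\min D<0$, then {\rm(III)} holds.
\end{Lemma}

\begin{proof}
At a minimum point of $D$, the harmonic function $f=\sqrt{-D}$ of Lemma \ref{normal}(a) has a maximum, so it is constant nearby. Thus the set of minimum points is open and closed, and $D$ is constant. Then the conjugate function $\tau$ is constant too. The metric $g_0$ is defined on all of $T^2$ and is therefore complete. By Remark \ref{global}, $T^2=\R^2/G$ with $g=2f\,dx\,dy$ and $F=\pm(p_x^2-p_y^2)+2\tau H$. Multiplying $x$ and $y$ by the constant $\sqrt{2f}$ gives (III).
\end{proof}

\subsection{A component of $\{D>0\}$ is the torus or carries a constant eigenvalue}\label{s:components}

\begin{Lemma}\label{components}
{\rm(a)} If $\min D>0$, then $T^2=\R^2/G$ for a lattice $G$, and \eqref{liou} holds with $G$-invariant functions $U(u)>V(v)$.

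{\rm(b)} If $\min D=0$ and $g$ is indefinite, then $A$ has a constant eigenvalue on each component $W$ of $\{D>0\}$.
\end{Lemma}

\begin{proof}
Part (a) is Remark \ref{global} for $W=T^2$.

For (b), we first show that $g_0$ is complete on $W$. Let $\gamma:[0,1)\to W$ have finite $g_0$-length. By \eqref{g0} and compactness, $g_0$ is bounded below by a Riemannian metric of $T^2$, so $\gamma$ converges to a point $q\in T^2$. We must show that $q\in W$. Otherwise $D(q)=0$, and in a null coordinate square centred at $q$ we have, say, $a(0)=0$. The square meets $W$, so $c(y_0)\neq0$ for some $y_0$. Since $a(x)c(y_0)\ge0$ for all $x$, the function $a$ has an extremum at $0$, and $a(x)=O(x^2)$. On the tail of $\gamma$ we have $x\neq0$ and $x\to0$. By \eqref{g0}, its length is at least a positive multiple of $\int|dx|/|x|=\infty$, a contradiction.

So $W=\R^2/G$ as in Remark \ref{global}. Being a proper open subset of $T^2$, it is not compact, and $G$ has rank at most one. Hence at least one coordinate axis is parallel to no nonzero vector of $G$. Suppose it is the $u$-axis; the other case is symmetric. Then each line $v=\mathrm{const}$ leaves every compact subset of $W$ as $u\to\infty$. The sets $W\cap\{D\ge\delta\}$ with $\delta>0$ are compact, so $U(u)-V(v)=2\sqrt D\to0$ along each such line. Thus $V(v)=\lim_{u\to\infty}U(u)$ for all $v$, and the eigenvalue $-\sigma V$ is constant.
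\end{proof}

\subsection{If the eigenvalues collide, there is a constant eigenvalue on the torus}\label{s:collide}

\begin{Lemma}\label{collide}
If $\min D=0$, then $A$ has a constant eigenvalue on $T^2$.
\end{Lemma}

\begin{proof}
If $g$ is definite, $a\,\partial_z^2$ is a holomorphic section of the square of the tangent bundle. This bundle has degree $2\chi(T^2)=0$, so a section with a zero vanishes identically. Then $D\equiv0$, and $\tau$ is constant by \eqref{sys}.

Let $g$ be indefinite. The set $\{D>0\}$ has at most countably many components $W_i$, possibly none. By Lemma \ref{components}(b), each carries a constant eigenvalue $t_i$. Define
$$\mu=t_i\ \text{ on }W_i,\qquad \mu=\tau\ \text{ on }\{D=0\}.$$
At every point $\mu$ is an eigenvalue of $A$. It is continuous, since it is locally constant on $\{D>0\}$ and $|\mu-\tau|=\sqrt D$ everywhere. We claim that it is constant.

If not, its range contains an interval. By Sard's theorem, the range contains a regular value $t$ of $\tau$ different from all the $t_i$. The set
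$$C=\{\mu=t\}=\{D=0,\ \tau=t\}$$
is compact and nonempty, and it meets the closure of no $W_i$.

Take any $q\in C$ and null coordinates centred at $q$, labelled so that $\tau_y(q)\neq0$. By the first equation of \eqref{sys}, $a(0)$ and $a'(0)$ do not both vanish, so $a(x)\neq0$ for small $x>0$. If also $c(y)\neq0$ for all small $y>0$, then a square $(0,\delta)^2$ would lie in a single $W_i$, and $q$ would lie in $\overline{W_i}$. Hence the zeros of $c$ accumulate at $0$, and
$$c(0)=c'(0)=c''(0)=0 .$$
The second equation of \eqref{sys} and its $y$-derivative now give $\tau_x=\tau_{xy}=0$ on the segment $y=0$. So this segment lies in $C$, and $\tau_y$ is a nonzero constant on it.

In particular, at each point of $C$ the form $d\tau$ vanishes on exactly one of the two null directions. So there is a unique null vector $Z$ with $d\tau(Z)=1$, and we may define $Q=g(AZ,Z)$ on $C$. Near $q$ we have $Z=\partial_y/\tau_y$, and \eqref{F} gives
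$$Q=\frac{f^2a}{\tau_y^2}.$$
Thus $Q$ is continuous. Along the segment $y=0$, the first equation of \eqref{sys} yields
$$\frac{dQ}{dx}=\frac{f\,(fa'+2f_xa)}{\tau_y^2}=-\frac{2f}{\tau_y}\neq0 .$$
So no point $q$ of the compact set $C$ is a maximum point of $Q$, a contradiction.
\end{proof}

\subsection{A constant eigenvalue yields a linear integral}\label{s:square}

\begin{Lemma}\label{square}
If $A$ has a constant eigenvalue $t$ on $T^2$, then {\rm(I)} holds.
\end{Lemma}

\begin{proof}
Replacing $F$ by $F-2tH$, we may assume that $A$ has rank at most one everywhere, and also that $A\not\equiv0$. We view $F$ as the quadratic form $w\mapsto g(Aw,w)$ on tangent vectors. Off the set $N=\{A=0\}$ it vanishes on exactly one line, namely $\ker A$. Being an integral, it vanishes on the velocity of every geodesic that meets $N$.

We show that $N$ is empty. Let $q\in N$, and let $B$ be a convex neighbourhood of $q$, that is, an open set which is a normal neighbourhood of each of its points. Such neighbourhoods exist in every signature \cite[Ch.~5]{ON}. Suppose $B$ contains a second point $q'\in N$. At any point of $B$ off the geodesic of $B$ through $q$ and $q'$, the geodesics from $q$ and $q'$ arrive along different lines, and $F$ vanishes on both. These points are dense in $B$, so $B\subset N$. Hence the set of non-isolated points of $N$ is open and closed. Since $A\not\equiv0$, it is empty, and $N$ is finite.

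In normal coordinates centred at a point of $N$ the line field $\ker A$ is radial, so it has index $1$ there. By the Poincar\'e--Hopf theorem for line fields \cite[Part II, Ch.~III]{Hopf}, the indices add up to $\chi(T^2)=0$. Thus $N=\varnothing$.

So $F$ has rank one everywhere, and $F=\pm K^2$ with a fixed sign. Here $K=K^ip_i$ has a nowhere zero vector field $(K^i)$, and is smooth and locally defined up to sign. From $0=\{H,K^2\}=2K\{H,K\}$ we see that $K$ is a linear integral.

Suppose the sign of $K$ cannot be chosen globally. Then $K$ is defined on a connected double cover of $T^2$, whose deck transformation $\iota$ sends $K$ to $-K$. Let $\omega$ be the contraction of the Killing field $(K^i)$ with the lifted area form of $g$. It has no zeros, it is closed because Killing fields preserve area, and $\iota^*\omega=-\omega$. But $\iota$ is a translation of the covering torus, so it acts trivially on cohomology. Hence $\omega$ is exact, and it vanishes at a maximum point of its primitive. This contradiction shows that $K$ is defined on $T^2$.
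\end{proof}

\subsection{Proof of Theorem \ref{main}}

If $\min D<0$, Lemma \ref{complex} gives (III). If $\min D=0$, Lemmas \ref{collide} and \ref{square} give (I). If $\min D>0$, Lemma \ref{components}(a) gives (II) unless $U$ or $V$ is constant, and in that case Lemma \ref{square} gives (I).

The cases exclude each other. In (I) there is a constant real eigenvalue, in (II) the eigenvalues are real, everywhere distinct and both nonconstant, and in (III) they are not real. \qed

\end{document}
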